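\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ptl}{\partial}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}

\title{The number of independent branches of analytically continued wave fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A wave field on a Sommerfeld surface continues to a multivalued function of two complex coordinates, and Assier and Shanin showed that its branches have a finite basis. The dimension of this basis is determined here. For a plane wave incident on one sheet of any $M$-sheeted surface $S$ it is exactly $2M-\chi(S)$, whatever the wavenumber, the angle of incidence and the positions of the branch points. An exact formula is also given for several incident waves, together with an explicit basis, its monodromy, and coordinate equations of the smallest possible size. The question of a finite basis in three dimensions, left open by those authors, is then addressed. It is shown that there is no finite basis for the quarter-plane, or for any plane sector other than the half-plane, whereas six functions suffice for an elliptic disc.
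\end{abstract}

\section{Introduction}

The reflection method turns many 2D diffraction problems with straight ideal boundaries into problems of propagation on a finite branched covering $S$ of the plane, called a \emph{Sommerfeld surface}. The solution $u$ extends to complex values of the coordinates. The extension is ramified along the complex characteristics through the branch points, and usually has infinitely many branches. We denote by $Q(u)$ the dimension of the complex vector space spanned by these branches near a given point.

Assier and Shanin \cite[Theorem 5.5]{AS} proved the \emph{finite basis property}: all branches are integer combinations of finitely many functions. For $M$ sheets and $N$ branch points, their functions are selected from $1+2NM$ Green's integrals, and the number actually needed is left unspecified. For the strip they reduced it to four and gave the monodromy matrices. These are upper bounds for $Q(u)$, since independent contours need not give independent functions.

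We compute $Q(u)$ for every Sommerfeld surface and every finite set of incident plane waves. For one wave incident on one sheet, which is the problem of \cite{AS}, the answer is
\begin{equation}
Q(u)=2M-\chi(S),
\label{eq:intro}
\end{equation}
where $\chi$ is the Euler characteristic. There are no exceptional wavenumbers, angles or geometries. The main point is the lower bound, which is false for general solutions of the Helmholtz equation. We obtain it by detecting the incident wave in the growth of the continued field along a complex characteristic.

The authors of \cite{AS} could not extend the finite basis property to three dimensions. They mentioned the quarter-plane in particular, and doubted that their \emph{coordinate equations}, which reduce the problem to ordinary differential equations, have a 3D analogue. We prove that the quarter-plane field has neither a finite basis nor coordinate equations. The obstruction comes from the vertex: for an elliptic disc, whose edge is smooth, we show that $Q(u)\le 6$.

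Our starting point is Vekua's representation by the Riemann function \cite{Vekua}; for the general theory of continuation of wave fields see \cite{SS}. Coordinate equations for edge Green's functions on surfaces with branch points of order two are due to Shanin \cite{Shanin}, and related systems appear in the work of Sato, Miwa and Jimbo \cite{SMJ}. The method of \cite{AS} has recently been carried over to the complexified sphere \cite{KSA}, and the spherical eigenvalue problem of the quarter-plane is studied in \cite{APP}. For the disc we combine Galin's theorem on polynomial densities \cite{Galin} with the classical theory of ramified integrals \cite{Pham}, which Vassiliev \cite{Vassiliev} applied to Newtonian potentials. We know of no earlier determination of $Q(u)$ for a general surface, and of no earlier answer for the two 3D problems.

Section~\ref{sec:fields} specifies the fields considered, and Section~\ref{sec:rep} recalls Vekua's formula. The main theorem is proved in Section~\ref{sec:dim} and applied to coordinate equations in Section~\ref{sec:coord}. Sections~\ref{sec:sector} and~\ref{sec:disc} deal with the quarter-plane and the elliptic disc.

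\section{Diffraction fields on a Sommerfeld surface}
\label{sec:fields}

Identify the real plane with $\C$ by $z=x_1+ix_2$. A Sommerfeld surface is a connected $M$-sheeted covering $\psi:S\to\C$, branched over points $z_1,\dots,z_N$. The points above the $z_j$ are included in $S$. Put
\[
B=\sum_{j=1}^N\bigl(M-\#\psi^{-1}(z_j)\bigr).
\]
The Riemann--Hurwitz formula gives $\chi(S)=M-B$, so the number in (\ref{eq:intro}) is $M+B$.

Throughout, $\re k>0$, $\im k\ge0$ and $m=-ik$, so that $\re m=\im k$. A \emph{wave field} is a continuous function $u$ on $S$ that obeys the Helmholtz equation $\Delta u=m^2u$ away from the branch points. In a local parameter $t$ with $z-z_j=t^n$ the equation reads $\Delta_tu=m^2n^2|t|^{2n-2}u$. As $u$ is bounded, the singularity at $t=0$ is removable. Hence $u$ is real-analytic on the whole of $S$, and in particular obeys the Meixner condition.

Consider the plane waves and half-planes
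\[
e_\theta=\exp\{m(x_1\cos\theta+x_2\sin\theta)\},\qquad
H(\theta)=\{x_1\cos\theta+x_2\sin\theta>\rho\},
\]
where $\theta\in\R/2\pi\Z$ and $\rho>1+\max|z_j|$. The preimage of $H(\theta)$ consists of $M$ half-planes. Take finitely many distinct pairs $(\theta_i,H_i)$, where $H_i$ is a component of $\psi^{-1}(H(\theta_i))$. If $\im k>0$, we call a wave field $u$ a \emph{diffraction field} with \emph{amplitudes} $c_i\in\C$ when
\begin{equation}
u-\sum_i c_i\,\mathbf 1_{H_i}\,e_{\theta_i}\quad\text{is bounded on }S.
\label{eq:diff}
\end{equation}
For real $k$ we use the limiting absorption principle: a diffraction field is a locally uniform limit, as $\epsilon\downarrow0$, of diffraction fields with wavenumber $k+i\epsilon$ and fixed data $(\theta_i,H_i,c_i)$.

Since $e_\theta$ is bounded outside $H(\theta)$, the solution studied in \cite{AS} is a diffraction field with a single non-zero amplitude. Physical fields continued by reflection have several, because of the image waves. As in \cite{AS}, we regard the field as given. We shall need the usual uniqueness statement.

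\begin{theorem}
\label{th:unique}
A diffraction field whose amplitudes all vanish is zero.
\end{theorem}

\begin{proof}
It suffices to treat $\re m>0$. Then $u$ is bounded, and so is $\nabla u$ near infinity, by interior estimates. Let $g=e^{-\epsilon|z|}$ with $0<\epsilon<\re m$. Integration by parts gives
\[
0=\re\int_S\bar m\bigl(\nabla u\cdot\nabla(g^2\bar u)+m^2g^2|u|^2\bigr)
\ge(\re m-\epsilon)\int_S g^2\bigl(|\nabla u|^2+|mu|^2\bigr).\qedhere
\]
\end{proof}

Fix a base point $o\in\Omega=\C\setminus\{z_1,\dots,z_N\}$ such that the segments $[z_j,o]$ meet only at $o$. Let $\gamma_j$ be the loop that follows the $j$th segment, turns once anticlockwise about $z_j$, and returns. The germs $u_1,\dots,u_M$ of $u$ above $o$ are its \emph{real branches}. Denote their span by $V$. Continuation along $\gamma_j$ permutes the sheets and induces a linear map of $V$. We write $\tau_j$ for both, so that $\tau_ju_s=u_{\tau_j(s)}$.

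If $u$ is a diffraction field, then \emph{every $f\in V$ is the germ of a diffraction field} on some Sommerfeld surface. Indeed, let $\hat S$ be the surface whose sheets are the orderings of $\psi^{-1}(o)$ obtained from a given one by continuation along loops. Selecting the $s$th point of an ordering defines a branched covering $\hat S\to S$. The pull-back of $u$ by it is a diffraction field with germ $u_s$ on the initial sheet, and we may take linear combinations of these pull-backs.

\section{Integral representation by the Riemann function}
\label{sec:rep}

For complex $x_1,x_2$, let $z=x_1+ix_2$ and $w=x_1-ix_2$. The real plane is $w=\bar z$. The set $T$ of \cite{AS} is the union of the lines $z=z_j$ and $w=\bar z_j$, so that
\[
\C^2\setminus T=\{(z,w):z\in\Omega,\ \bar w\in\Omega\}.
\]
We use the same letter for a real-analytic germ and for its holomorphic extension.

The Riemann function is
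\[
R(z,w;\zeta)=\sum_{n\ge0}\frac{1}{n!^2}\Bigl(\frac{m^2}{4}(z-\zeta)(w-\bar\zeta)\Bigr)^n .
\]
It is entire in $(z,w)$ and obeys the Helmholtz equation in $\zeta$. For $f\in V$ introduce the forms
\[
\omega_1[f]=R\,\ptl_\zeta f\,d\zeta+f\,\ptl_{\bar\zeta}R\,d\bar\zeta,\qquad
\omega_2[f]=f\,\ptl_\zeta R\,d\zeta+R\,\ptl_{\bar\zeta}f\,d\bar\zeta .
\]
They are closed, because $R\,\ptl_\zeta\ptl_{\bar\zeta}f=f\,\ptl_\zeta\ptl_{\bar\zeta}R$, and their sum is $d(fR)$. They keep their shape in a local parameter, so they are smooth on $\hat S$, including at the branch points. Define
\begin{gather*}
\cF_1f=\int_o^z\omega_1[f],\qquad
\cF_2f=f(o)R(z,w;o)+\int_o^{\bar w}\omega_2[f],\\
\cE_jf=\int_{z_j}^o\omega_1[f],\qquad
\cI_jf=\cE_jf+\cF_1f=\int_{z_j}^z\omega_1[f].
\end{gather*}
Here $f$ is continued from $o$ along the path of integration, and $\cE_jf$ is taken along the segment $[z_j,o]$. Clearly $\cE_jf$ is entire. The next statement is Vekua's formula \cite{Vekua}, whose short proof we recall.

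\begin{theorem}
\label{th:vekua}
For $f\in V$ we have $f=\cF_1f+\cF_2f$ near $(o,\bar o)$. The first term continues along every path in $\{z\in\Omega,\ w\in\C\}$, and the second along every path in $\{z\in\C,\ \bar w\in\Omega\}$.
\end{theorem}

\begin{proof}
The integrals depend only on the homotopy classes of the paths, and the integrands are entire in $(z,w)$. The $d\bar\zeta$ component of $\omega_1[f]$ vanishes at $\zeta=z$, so $\ptl_{\bar z}\cF_1f=0$. The $d\zeta$ component of $\omega_2[f]$ vanishes at $\zeta=\bar w$, so $\ptl_{\bar w}\cF_2f=0$. Thus both terms are holomorphic. When $w=\bar z$ and the two paths coincide, their sum is $f(z)R(z,\bar z;z)=f(z)$.
\end{proof}

We call a germ \emph{slow in $z$} if each of its branches over $\C^2\setminus T$ extends, for every fixed $w$, to an entire function of $z$ bounded by $Ce^{C\sqrt{|z|}}$. The constant may depend on the branch and on $w$. Slowness in $w$ is defined symmetrically. The power series of $R$ shows that
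\begin{equation}
\text{$\cF_1f$ and $\cI_jf$ are slow in $w$,}\qquad
\text{$\cF_2f$ and $\cE_jf$ are slow in $z$.}
\label{eq:slow}
\end{equation}

\section{Analysis of the branching and dimension of the basis}
\label{sec:dim}

Let $\sigma_{1,j}$ denote continuation along the loop on which $z$ follows $\gamma_j$ and $w$ is fixed. Let $\sigma_{2,j}$ correspond to $\bar w$ following $\gamma_j$ with $z$ fixed. These loops generate the fundamental group of $\C^2\setminus T$. Put $V_j=(\tau_j-1)V$.

\begin{theorem}
\label{th:mono}
Let $u$ be any wave field. For $f\in V$ and $n\in\Z$,
\begin{equation}
\begin{aligned}
\sigma_{1,j}^nf&=f+\cI_j(\tau_j^n-1)f,&\qquad
\sigma_{1,j}^n\cI_lf&=\cI_lf+\cI_j(\tau_j^n-1)f,\\
\sigma_{2,j}^nf&=\tau_j^nf-\cI_j(\tau_j^n-1)f,&
\sigma_{2,j}^n\cI_lf&=\cI_lf .
\end{aligned}
\label{eq:mono}
\end{equation}
The span of all the branches of $u$ is $V+\sum_j\cI_jV_j$.
\end{theorem}

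\begin{proof}
When $z$ is close to $z_j$, the path defining $\cI_jf$ can be deformed to the segment $[z_j,z]$. A turn of $z$ about $z_j$ then merely replaces $f$ by $\tau_jf$. Thus $\sigma_{1,j}^n\cI_jf=\cI_j\tau_j^nf$. Both $f-\cI_jf=\cF_2f-\cE_jf$ and $\cI_lf-\cI_jf$ are entire in $z$, which gives the first line.

The function $\cI_lf$ is entire in $w$, so $\sigma_{2,j}$ fixes it. The product of the two loops is homotopic to the real loop $\gamma_j$, so $\sigma_{2,j}^n\sigma_{1,j}^nf=\tau_j^nf$. This gives the second line.

By (\ref{eq:mono}), the space $V+\sum\cI_jV_j$ is invariant under continuation. Conversely, the span of the branches contains $V$, because $S$ is connected, and therefore contains $(\sigma_{1,j}-1)V=\cI_jV_j$.
\end{proof}

In particular $(\sigma_{2,l}-1)(\sigma_{1,j}-1)=0$. The additive crossing property, established for the strip in \cite{AS}, therefore holds on every Sommerfeld surface.

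It remains to exclude linear relations, for which we need two results. The first says that an incident wave cannot be hidden.

\begin{theorem}
\label{th:growth}
If a diffraction field is slow in $z$, or slow in $w$, then all its amplitudes vanish, and the field is zero.
\end{theorem}

\begin{proof}
The reflection $x_2\to-x_2$ exchanges $z$ and $w$. By Theorem~\ref{th:unique}, it is thus enough to show that a field with $c_1\ne0$ is not slow in $z$. After a rotation, $\theta_1=0$. Note that $e_\theta=\exp\{\frac m2(ze^{-i\theta}+we^{i\theta})\}$, and put
\[
v=\prod_{\theta}\frac{2m^{-1}\ptl_z-e^{-i\theta}}{1-e^{-i\theta}}\;u,\qquad
p=\Bigl(\ptl_z-\frac m2\Bigr)v,\qquad q=\Bigl(\ptl_w-\frac m2\Bigr)v,
\]
where the product is over the distinct non-zero angles among the $\theta_i$. Let $\Sigma=\{|z|>\rho,\ |\arg z|<\pi\}$. We continue these functions from $H_1$ to the simply connected domain $\Sigma\times\Sigma$. We shall prove that
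\begin{equation}
\bigl|v(s/m,t/m)-c_1e^{(s+t)/2}\bigr|\le C\qquad\text{for }s\ge t>2|m|\rho .
\label{eq:ray}
\end{equation}
This suffices. If $u$ were slow in $z$, Cauchy's estimates would make $v$ slow in $z$, whereas (\ref{eq:ray}) gives exponential growth in $s$ for fixed $t$. Until step (iv), assume that $\re m>0$.

(i) \emph{Real points.} Take a unit disc in $S$ centred above $|z|\ge\rho$. Subtract from $u$ the waves $c_ie_{\theta_i}$ for which $H_i$ contains the centre. The difference is a solution on the disc. By (\ref{eq:diff}) it is bounded independently of the centre, since $e_{\theta_i}$ is uniformly bounded on discs meeting the boundary of $H_i$. Interior estimates bound its derivatives at the centre. Consequently $p$ and $q$ are bounded above $|z|\ge\rho$, and $v-c_1e_0$ is bounded on $H_1$.

(ii) \emph{Complex points.} Suppose that the component of $\psi^{-1}\{|z|\ge\rho\}$ containing $H_1$ has $d$ sheets, and use polar coordinates $(r,\varphi)$ on it. The modified Bessel functions $I_\nu(mr)$ are unbounded, so
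\begin{equation}
p=\sum_{\nu\in d^{-1}\Z}p_\nu\,\frac{K_{|\nu|}(mr)}{K_{|\nu|}(m\rho)}\,e^{i\nu\varphi},
\qquad |p_\nu|\le\max_{r=\rho}|p| .
\label{eq:fourier}
\end{equation}
We use the following facts \cite[\S\S10.32, 10.41, 10.42]{DLMF}. For $\re x>0$ and $\nu>0$,
\[
|K_\nu(x)|\le K_\nu(\re x)\le\tfrac12\Gamma(\nu)(2/\re x)^\nu ,
\]
and the first inequality also holds for $\nu=0$. In $\{\re x\ge0,\ x\neq0\}$ the function $K_\nu$ has no zeros, and $K_\nu(x)\sim\frac12\Gamma(\nu)(2/x)^\nu$ locally uniformly as $\nu\to\infty$.

Substitute $r=z^{1/2}w^{1/2}$ and $e^{i\nu\varphi}=z^{\nu/2}w^{-\nu/2}$ in (\ref{eq:fourier}), and let $\beta=\arg m+\frac12(\arg z+\arg w)$. On the connected open set
\[
U=\bigl\{(z,w)\in\Sigma\times\Sigma:\ |\beta|<\pi/2,\ \ \min(|z|,|w|)\cos\beta>2\rho\bigr\}
\]
the term of index $\nu$ has modulus at most
\[
C|p_\nu|\Bigl(\frac{\rho}{\min(|z|,|w|)\cos\beta}\Bigr)^{|\nu|}\le C|p_\nu|\,2^{-|\nu|}.
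\]
As $U$ contains an open piece of the real plane, the series represents $p$ throughout $U$. The same applies to $q$, and so
\begin{equation}
|p|+|q|\le C\max_{r=\rho}(|p|+|q|)\quad\text{on }U.
\label{eq:pq}
\end{equation}
The constant is uniform for $m$ in any compact subset of $\{\re m\ge0,\ m\ne0\}$.

(iii) \emph{Integration.} The function $F=v/e_0$ satisfies $|\ptl_zF|+|\ptl_wF|\le C|e^{-m(z+w)/2}|$ on $U$. By (i), $F(s,s)\to c_1$ as $s\to+\infty$. For large $s$, the arc $z=w=se^{i\phi}$, $0\le\phi\le-\arg m$, lies in $U$, and the gradient of $F$ is exponentially small on it. Hence $F(s/m,s/m)\to c_1$ too. The points $(s/m,t/m)$ with $s,t>2|m|\rho$ have $\beta=0$ and lie in $U$. Integrating from $(s/m,t/m)$ to $(s/m,s/m)$, and then along the diagonal to infinity, gives
\[
|F(s/m,t/m)-c_1|\le Ce^{-(s+t)/2}\qquad(s\ge t).
\]
This is (\ref{eq:ray}), with a constant depending only on $|m|$ and on the right-hand side of (\ref{eq:pq}).

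(iv) \emph{Real $k$.} The approximating fields converge, with all derivatives, locally uniformly away from the branch points. Their constants in (\ref{eq:ray}) are therefore bounded, and their continuations converge locally uniformly by Theorem~\ref{th:vekua}. So (\ref{eq:ray}) passes to the limit.
\end{proof}

The second result concerns the entire functions $\cE_jh$, and needs no condition at infinity.

\begin{theorem}
\label{th:jump}
If $h_1,\dots,h_N\in V$ and $\sum_j\cE_jh_j=0$, then every $h_j$ is zero.
\end{theorem}

\begin{proof}
Consider the distribution on the plane
\[
\Theta(\phi)=\sum_j\int_{z_j}^o\bigl(\phi\,\ptl_\zeta h_j\,d\zeta+h_j\,\ptl_{\bar\zeta}\phi\,d\bar\zeta\bigr).
\]
It is supported on the star $\bigcup_j[z_j,o]$, and is a sum of finite measures and first derivatives of finite measures. By hypothesis it annihilates $R(z,w;\cdot)$ for all $(z,w)$. At $z=w=0$,
\[
\ptl_z^nR=(-m/2)^nI_n(m|\zeta|)e^{-in\arg\zeta},\qquad
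\ptl_w^nR=(-m/2)^nI_n(m|\zeta|)e^{in\arg\zeta},
\]
so $\Theta$ annihilates these functions as well. By Graf's addition theorem, the potential $K_0(m|\cdot|)*\Theta$ vanishes outside a large disc. It is real-analytic on the connected complement of the star, and so vanishes there. It is also a locally integrable function, because the kernel and its gradient are locally integrable. The potential is therefore zero as a distribution, and applying $\Delta-m^2$ gives $\Theta=0$.

Now take $\phi$ supported near an interior point of $[z_j,o]$. Choosing $\phi$ to vanish on the segment, with arbitrary normal derivative, gives $h_j=0$ there. A general $\phi$ then gives $\ptl_\zeta h_j=0$ there. Thus $h_j$ has zero Cauchy data on the segment, and vanishes.
\end{proof}

We can now prove the main result. Call $s\in\{1,\dots,M\}$ \emph{admissible for $j$} if it is not the largest element of its cycle under $\tau_j$. The cycles correspond to the points of $\psi^{-1}(z_j)$, so there are $B$ admissible pairs $(j,s)$.

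\begin{theorem}
\label{th:main}
Let $u$ be a diffraction field on a Sommerfeld surface $S$.
\begin{itemize}
\item[a)] The dimension of the span of its branches is
\begin{equation}
Q(u)=\dim V+\sum_{j=1}^N\rank\,(\tau_j-1)|_V .
\label{eq:Q}
\end{equation}
\item[b)] Suppose that, for some angle $\theta$, exactly one half-plane above $H(\theta)$ carries a non-zero amplitude. This holds in particular for one wave incident on one sheet. Then
\[
Q(u)=M+B=2M-\chi(S).
\]
A basis is formed by $u_1,\dots,u_M$ and the functions
\begin{equation}
g_{j,s}=\int_{z_j}^z\omega_1[u_{\tau_j(s)}-u_s],\qquad s\text{ admissible for }j .
\label{eq:basis}
\end{equation}
Every branch has integer coordinates in this basis, and the monodromy matrices are given by (\ref{eq:mono}).
\end{itemize}
\end{theorem}

\begin{proof}
a) By Theorem~\ref{th:mono}, we must show that a relation
\[
f+\sum_j\cI_jh_j=0,\qquad f\in V,\quad h_j\in V_j,
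\]
forces $f=h_1=\dots=h_N=0$. Recall that Theorem~\ref{th:growth} applies to all elements of $V$. By (\ref{eq:slow}), $f=-\sum\cI_jh_j$ is slow in $w$, so $f=0$. With $h=\sum h_j$, the relation becomes
\[
\cF_1h+\sum_j\cE_jh_j=0 .
\]
Then $h=\cF_2h-\sum\cE_jh_j$ is slow in $z$, so $h=0$. This leaves $\sum\cE_jh_j=0$, and Theorem~\ref{th:jump} gives $h_j=0$ for all $j$.

b) Let $c\neq0$ be the amplitude in question, and suppose that $\sum b_su_s=0$. Fix $s$. As $S$ is connected, some real path from $o$ to $H(\theta)$ takes sheet $s$ to the illuminated half-plane. On the corresponding half-plane of $\hat S$, the combination has amplitude $b_sc$. The zero field is slow, so $b_s=0$ by Theorem~\ref{th:growth}.

Thus $u_1,\dots,u_M$ is a basis of $V$. The differences $u_{\tau_j(s)}-u_s$ add up to zero over each cycle, and those with $s$ admissible form a basis of $V_j$. Part a) now gives the dimension and the basis. By (\ref{eq:mono}), the integer combinations of the basis functions are preserved by every $\sigma_{\ell,j}^{\pm1}$.
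\end{proof}

For an arbitrary wave field, Theorem~\ref{th:mono} shows that the right-hand side of (\ref{eq:Q}) is an upper bound. Equality does require a condition at infinity. For example, $J_{1/2}(kr)e^{i\varphi/2}$ is $\sqrt z$ times an entire function, so $Q=1$, while (\ref{eq:Q}) would give $2$.

Part b) gives $Q=3$ for the half-line, $Q=2M-1$ for a single branch point of order $M$, and $Q=2n+2$ for $n$ collinear strips. For one strip, (\ref{eq:mono}) written in the basis $(u_1,\,-g_{1,1},\,-g_{2,1},\,u_1-u_2+g_{1,1})$ reproduces the four matrices of \cite[Theorem 6.1]{AS}.

\section{Link with coordinate equations}
\label{sec:coord}

By \emph{coordinate equations of size $n$} for $u$ we mean a compatible system
\begin{equation}
\ptl_{x_\ell}{\rm Y}={\rm Y}\,{\rm Z}_\ell\qquad\text{for each coordinate }x_\ell,
\label{eq:coord}
\end{equation}
with single-valued meromorphic $n\times n$ matrices ${\rm Z}_\ell$, having a row solution whose first component is $u$. The construction for the strip in \cite{AS} uses four angles of incidence and assumes that a certain determinant is not identically zero. We follow the same argument, but use derivatives of a single field, so that no such assumption is needed.

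\begin{theorem}
\label{th:coord}
A non-zero diffraction field obeys coordinate equations of size $Q(u)$ on $\C^2$, and none of smaller size. Under the hypothesis of Theorem~\ref{th:main}\,b), the smallest size is thus $2M-\chi(S)$.
\end{theorem}

\begin{proof}
Let ${\rm W}$ be a column formed by a basis of the span of the branches, with first entry $u_1$. Take a point where ${\rm W}\ne0$. The derivatives of ${\rm W}$ of all orders at this point span $\C^{Q}$, since otherwise a non-trivial combination of the entries would have zero Taylor series. So there is a square matrix ${\rm A}$, with $\det{\rm A}\not\equiv0$, whose first column is ${\rm W}$ and whose other columns are derivatives of ${\rm W}$.

Continuation multiplies ${\rm A}$ on the left by constant matrices. Hence ${\rm Z}_\ell={\rm A}^{-1}\ptl_{x_\ell}{\rm A}$ is single-valued and meromorphic off $T$. Near a point of $T$, the entries of ${\rm W}$ are bounded, by Theorem~\ref{th:vekua}, and are unchanged by $M!$ turns about each line through the point, by (\ref{eq:mono}). They are therefore holomorphic once the transversal coordinates $z-z_j$, $w-\bar z_l$ are replaced by their roots of order $M!$. So the single-valued matrices ${\rm Z}_\ell$ are meromorphic across $T$. The first row of ${\rm A}$ solves (\ref{eq:coord}).

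Conversely, a system of size $n$ has at most $n$ independent local solutions. Every loop in $\C^2\setminus T$ can be moved off the poles of the ${\rm Z}_\ell$, so every branch of $u$ is the first component of such a solution. Hence $Q(u)\le n$.
\end{proof}

\section{The quarter-plane problem}
\label{sec:sector}

We say that a 3D field \emph{has a finite basis} if it continues along all paths in the complement of some proper analytic subset of $\C^3$, and its branches span a finite-dimensional space.

Let $\Gamma_\alpha$ be a closed arc of length $\alpha\in(0,2\pi)$ on the equator $x_3=0$ of the unit sphere. The scatterer is the plane sector over $\Gamma_\alpha$, with Dirichlet conditions; the quarter-plane is $\alpha=\pi/2$. The incident wave is $e^{-ik\bx\cdot\bn_0}$, where the unit vector $\bn_0\notin\Gamma_\alpha$ is not parallel to an edge.

Let $L$ be the positive Laplace--Beltrami operator whose form domain consists of the $H^1$ functions on the sphere that are even in $x_3$ and vanish on $\Gamma_\alpha$. Let $\Phi_n$ be its real orthonormal eigenfunctions. Write the eigenvalues, in increasing order, as $\lambda_n=\nu_n(\nu_n+1)$ with $\nu_n>0$. The total field at $\bx=r\bn$ is given by the classical series (see \cite{KL,Smyshlyaev})
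\begin{equation}
u=u^{\rm odd}+\sum_n c_n\,j_{\nu_n}(kr)\,\Phi_n(\bn),\qquad
c_n=4\pi e^{-i\pi\nu_n/2}\Phi_n(\bn_0),
\label{eq:series}
\end{equation}
where $j_\nu$ is the spherical Bessel function and $u^{\rm odd}$ is the part of the incident wave that is odd in $x_3$.

A turn of $r$ about zero multiplies the $n$th term by $e^{2\pi i\nu_n}$. We need infinitely many different multipliers among the terms with $c_n\ne0$. We shall see that these exponents come arbitrarily close to $\frac12\Z$ without ever belonging to it.

\begin{theorem}
\label{th:gap}
If $\alpha\ne\pi$, no $\nu_n$ belongs to $\frac12\Z$. For $l=0,1,\dots$, exactly $l+1$ of the $\nu_n$ lie in $(l,l+1)$.
\end{theorem}

\begin{proof}
Let the arc grow with $\alpha$, and allow the values $\alpha=0$ and $\alpha=2\pi$. For $\alpha=0,\pi,2\pi$ the exponents are $l+\alpha/2\pi$ with multiplicity $l+1$, where $l=0,1,\dots$. Indeed, on the upper hemisphere the cases $\alpha=0$ and $\alpha=2\pi$ give the even and the odd spherical harmonics. For $\alpha=\pi$, separation of variables about the edge gives the azimuthal orders $l_1+\frac12$ and the degrees $l_1+\frac12+l_2$, with integers $l_1,l_2\ge0$.

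It is thus enough to prove that each $\lambda_n$ increases strictly with $\alpha$. It is non-decreasing by the min--max principle. Suppose that $\lambda_n(\alpha)=\lambda_n(\alpha')$ with $\alpha<\alpha'$. In the span of the first $n$ eigenfunctions for $\alpha'$, choose $f\ne0$ orthogonal to the first $n-1$ eigenfunctions for $\alpha$. Its Rayleigh quotient is at most $\lambda_n(\alpha')$ and at least $\lambda_n(\alpha)$, so $f$ is an eigenfunction for $\alpha$. On the interior of $\Gamma_{\alpha'}\setminus\Gamma_\alpha$ it vanishes, and so does its normal derivative, by evenness. Unique continuation gives $f=0$, a contradiction.
\end{proof}

\begin{theorem}
\label{th:mult}
If $\alpha\ne\pi$, the set $\{e^{2\pi i\nu_n}:\Phi_n(\bn_0)\ne0\}$ is infinite.
\end{theorem}

\begin{proof}
We use the familiar Gaussian beams on a great circle. As $\bn_0$ is not parallel to an edge, some great circle through $\bn_0$ avoids both ends of $\Gamma_\alpha$. Let $\bn_0,\bn_1$ be an orthonormal basis of its plane, and put $\eta(\bn)=\bn\cdot(\bn_0+i\bn_1)$. Then $|\eta|\le1$, with equality only on the circle. Every local branch of $\eta^\mu$ is the restriction of a homogeneous harmonic function of degree $\mu$, and so obeys the Laplace--Beltrami equation with eigenvalue $\mu(\mu+1)$.

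For small $\epsilon$, the band $|\eta|>1-2\epsilon$ meets the equator in two short arcs, each either inside $\Gamma_\alpha$ or disjoint from it. Let $\kappa\in\{0,1,2\}$ be the number inside. Take a smooth cut-off $\vartheta$ with compact support in the band, equal to $1$ for $|\eta|>1-\epsilon$.

For positive $\mu\in\kappa/2+\Z$, define $Y_\mu$ by continuing $\vartheta\eta^\mu$ along the band from the value $Y_\mu(\bn_0)=1$, changing the sign at each crossing of $\Gamma_\alpha$. This is consistent, since $\eta^\mu$ gains the factor $(-1)^\kappa$ in a full circuit. Extend $Y_\mu$ by zero, and put
\[
f_\mu(\bn)=Y_\mu(\bn)+Y_\mu(\bn^*),
\]
where $*$ is the reflection in the equator. The function $f_\mu$ is even, smooth off $\Gamma_\alpha$ and up to each side of it, and zero near its ends. It vanishes on $\Gamma_\alpha$, because the two limits of $Y_\mu$ there are opposite. Its Laplacian has the same properties, so $f_\mu$ lies in the domain of $L^2$. Every term of
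\[
g_\mu=L\bigl(L-\mu(\mu+1)\bigr)f_\mu
\]
contains a derivative of the cut-off. Hence $\|g_\mu\|_{L^2}=O(\mu^3(1-\epsilon)^\mu)\to0$ as $\mu\to\infty$.

Suppose that the set in the statement is finite. By Theorem~\ref{th:gap} there is $\delta>0$ such that $|\nu_n-\mu|\ge\delta$, and hence $|\lambda_n-\mu(\mu+1)|\ge\delta$, for all our $\mu$ and all $n$ with $\Phi_n(\bn_0)\ne0$. By interior regularity, $g\mapsto(L^{-1}g)(\bn_0)$ is a bounded functional on $L^2$. Therefore $\sum\lambda_n^{-2}\Phi_n(\bn_0)^2<\infty$, and
\[
|f_\mu(\bn_0)|=\Biggl|\sum_{n:\,\Phi_n(\bn_0)\ne0}
\frac{\langle g_\mu,\Phi_n\rangle\,\Phi_n(\bn_0)}{\lambda_n(\lambda_n-\mu(\mu+1))}\Biggr|
\le\frac C\delta\,\|g_\mu\|_{L^2}\to0 .
\]
Thus $Y_\mu(\bn_0^*)\to-1$. Since $Y_{\mu+1}=\eta Y_\mu$, this forces $\eta(\bn_0^*)=1$, that is, $\bn_0^*=\bn_0$. But then $Y_\mu(\bn_0^*)=1$ for all $\mu$, a contradiction.
\end{proof}

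\begin{theorem}
\label{th:sector}
The field (\ref{eq:series}) has a finite basis if and only if $\alpha=\pi$. More precisely, let $\alpha\ne\pi$ and let $\bx_0$ be any real point off the sector.
\begin{itemize}
\item[a)] The field continues along the circle $e^{it}\bx_0$, $t\in\R$, and the branches $u^{(l)}$ obtained after $l\in\Z$ turns are linearly independent.
\item[b)] The field obeys no finite system (\ref{eq:coord}) with coefficients meromorphic near the vertex.
\end{itemize}
\end{theorem}

\begin{proof}
a) The function $h_n=r^{\nu_n}\Phi_n$ is harmonic in a fixed real ball about $\bx_0$, with $L^2$ norm at most $C^{\nu_n+1}$. By Poisson's formula it extends, with a pointwise bound of the same form, to a complex ball about $\bx_0$ that does not depend on $n$. The same argument at $\bn_0$ gives $|c_n|\le C^{\nu_n+1}$. The Bessel series shows that $j_\nu(kr)=r^\nu G_\nu(r^2)$, where $G_\nu$ is entire and
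\[
|G_\nu(s)|\le |k|^\nu e^{|k|\sqrt{|s|}}\big/\Gamma(\nu+\tfrac32).
\]
With the count in Theorem~\ref{th:gap}, it follows that
\[
\sum_n c_n\,e^{it\nu_n}h_n(\by)\,G_{\nu_n}(e^{2it}\,\by\cdot\by)
\]
converges locally uniformly for $t\in\C$ and $\by$ in the complex ball. By homogeneity, each term is locally a function of $\bx=e^{it}\by$ alone. This provides the continuation, and
\[
u^{(l)}=u^{\rm odd}+\sum_n c_n\,e^{2\pi il\nu_n}j_{\nu_n}(kr)\,\Phi_n(\bn).
\]
These functions are real-analytic on the connected complement of the sector in $\R^3$. A finite relation $\sum b_lu^{(l)}=0$ near $\bx_0$ therefore holds on all of it. Projection on $\Phi_n$ gives $c_nP(e^{2\pi i\nu_n})=0$, where $P(s)=\sum b_ls^l$. By Theorem~\ref{th:mult}, $P$ has infinitely many zeros, so all the $b_l$ vanish.

The circle can be chosen to avoid any given proper analytic subset of a ball about the origin. Indeed, for a generic real direction $\bn$ the complex line $\C\bn$ meets the subset in a discrete set, and we take $\bx_0=r\bn$ with suitable $r$. So there is no finite basis, whatever singular set is allowed.

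b) Choose the circle to avoid the poles of the coefficients. All the $u^{(l)}$ would then be first components of local solutions of one finite system, contrary to a).

Finally, for $\alpha=\pi$ the field is Sommerfeld's solution. It is an exponential in the coordinate along the edge times a 2D wave field with $M=2$ and $B=1$. By Theorem~\ref{th:mono}, $Q(u)\le3$.
\end{proof}

\section{The elliptic disc problem}
\label{sec:disc}

Let the scatterer now be the Dirichlet disc $E=\{y\in\R^2:q(y)<1\}$ in the plane $x_3=0$, where $q(y)=y_1^2/a^2+y_2^2/b^2$. For any incident plane wave $u^{\rm in}$ the total field is
\begin{equation}
u(\bx)=u^{\rm in}(\bx)-\int_E\frac{e^{ik|\bx-y|}}{4\pi|\bx-y|}\,\phi(y)\,dy,
\label{eq:layer}
\end{equation}
where the density $\phi\in\widetilde H^{-1/2}(E)$ is determined by $u|_E=0$ \cite{Stephan}. The analytical ingredient, proved in Appendix~\ref{app:density}, is the following.

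\begin{theorem}
\label{th:density}
We have $\phi=f/\sqrt{1-q}$, where $f$ is an entire function on $\C^2$.
\end{theorem}

This makes the scattered field an integral over a cycle of an algebraic surface.

\begin{theorem}
\label{th:disc}
The field (\ref{eq:layer}) continues along every path in the complement of an algebraic hypersurface of $\C^3$. All its branches are integer combinations of at most six functions.
\end{theorem}

\begin{proof}
For $\bx\in\C^3$, let $X_\bx$ be the set of $(\xi_1,\xi_2,\xi_3,\varrho)\in\C^4$ such that
\[
\xi_1^2+\xi_2^2+\xi_3^2=1,\qquad
\varrho^2=(x_1-a\xi_1)^2+(x_2-b\xi_2)^2+x_3^2 .
\]
For real $\bx$ with $x_3\ne0$, the real points with $\varrho>0$ form a sphere $\gamma_\bx\subset X_\bx$, which covers $E$ twice by $y=(a\xi_1,b\xi_2)$. The part $i\sin(k\varrho)/\varrho$ of $e^{ik\varrho}/\varrho$ contributes an entire function of $\bx$ to (\ref{eq:layer}). By Theorem~\ref{th:density},
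\begin{equation}
u=u^{\rm ent}-\frac{ab}{8\pi}\int_{\gamma_\bx}f(a\xi_1,b\xi_2)\cos(k\varrho)\,
\frac{d\xi_1\wedge d\xi_2}{\xi_3\,\varrho},
\label{eq:period}
\end{equation}
with $u^{\rm ent}$ entire. Up to a constant, the last factor is the residue form of the two equations. The integrand is thus a holomorphic 2-form on $X_\bx$ whenever this intersection is transversal.

We claim that the closure $\bar X_\bx\subset\mathbb P^4$ is a transversal intersection of two quadrics for generic $\bx$. At finite points this follows from Sard's theorem, applied to the level $x_3^2$. The curve at infinity is
\[
D=\{\xi_1^2+\xi_2^2+\xi_3^2=0,\ \ \varrho^2=a^2\xi_1^2+b^2\xi_2^2\}\subset\mathbb P^3 .
\]
If $a\ne b$, it is a transversal intersection, of genus one. If $a=b$, it consists of two conics crossing at $(1:\pm i:0:0)$. At these two points the differentials of the homogenised equations of $\bar X_\bx$ are independent provided that $x_1\pm ix_2\ne0$. This proves the claim, and shows that the first Betti number of $D$ is at most $2$.

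A morphism of complex algebraic varieties is a locally trivial topological fibration over a dense Zariski-open subset of the base \cite[Corollaire 5.1]{Verdier}. Hence, outside an algebraic hypersurface, the $X_\bx$ form a locally trivial family of transversal intersections. Cycles can be transported along every path there, and the integral of a holomorphic family of 2-forms over a transported cycle is holomorphic in $\bx$ \cite{Pham}. So $u$ continues along every such path. Each branch is given by (\ref{eq:period}), with $\gamma_\bx$ replaced by a class in $H_2(X_\bx,\Z)$.

It remains to count the classes that contribute. We use rational coefficients. A smooth intersection of two quadrics in $\mathbb P^4$ is a plane blown up at five points, so its second Betti number is $6$. In the exact sequence
\[
H^1(D)\to H^2_{\rm c}(X_\bx)\to H^2(\bar X_\bx)\to H^2(D)
\]
the last map is non-zero on the hyperplane class. By Poincar\'e duality, $\dim H_2(X_\bx)\le2+5=7$.

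The involutions $\xi_3\to-\xi_3$ and $\varrho\to-\varrho$ split $H_2(X_\bx)$ into four eigenspaces. The quotient of $X_\bx$ by either involution is a smooth affine quadric, with second Betti number $1$, and the quotient by both is $\C^2$. So the eigenspace that is odd under both has dimension at most $5$. The integrand of (\ref{eq:period}) is odd under both, and the integral depends only on the projection of the cycle to this eigenspace. The projections of the integer classes form a lattice of rank at most five. The integrals over a basis of this lattice, together with $u^{\rm ent}$, are the required functions.
\end{proof}

\section{Conclusion}

In two dimensions, the number of independent complex branches of a diffraction field is determined by its real branches through (\ref{eq:Q}). For a single incident wave it is the topological invariant $2M-\chi(S)$, which is also the smallest size of a system of coordinate equations. In three dimensions the finite basis property holds for elliptic discs and fails for all plane sectors with a genuine vertex. We have not treated incidence parallel to an edge of the sector, and we do not claim that the bound of six for the disc is sharp. A description of all 3D scatterers that have a finite basis remains open.

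\appendix

\section{The density on an elliptic disc}
\label{app:density}

Here we prove Theorem~\ref{th:density}. Let $\mathcal H=\widetilde H^{-1/2}(E)$, the closure of $C_c^\infty(E)$ in $H^{-1/2}(\R^2)$. Let $\cS_j$ be the integral operator on $E$ with kernel $|x-y|^{j-1}/4\pi$. The boundary condition reads
\[
\sum_{j\ge0}\frac{(ik)^j}{j!}\,\cS_j\phi=u^{\rm in}|_E .
\]
The electrostatic operator $\cS_0:\mathcal H\to H^{1/2}(E)$ is an isomorphism \cite{Stephan}. For $j\ge1$, multiply $|x|^{j-1}$ by a fixed smooth cut-off equal to $1$ near the closure of $E-E$. The product has $W^{2,1}(\R^2)$ norm at most $C^j$. Taking Fourier transforms, we see that $\cS_j:\mathcal H\to H^{3/2}(E)$ has norm at most $C^j$. Hence $A_j=\cS_0^{-1}\cS_j$ is compact on $\mathcal H$, with $\|A_j\|\le C^j$, and
\begin{equation}
\phi=\phi_0-\sum_{j\ge1}\frac{(ik)^j}{j!}A_j\phi,\qquad \phi_0=\cS_0^{-1}(u^{\rm in}|_E).
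\label{eq:fred}
\end{equation}

(i) \emph{Polynomial densities.} Let $\cP_n$ be the space of functions $p/\sqrt{1-q}$ with $p$ a polynomial of degree at most $n$, and let $\cP_n=0$ for $n<0$. These spaces lie in $L^{4/3}(E)\subset\mathcal H$, and their union is dense by the Weierstrass theorem. Galin's theorem \cite{Galin} states that $\cS_0\cP_n$ consists of polynomials of degree at most $n$. To see this, use polar coordinates about $x\in E$:
\[
\int_E\frac{p(y)\,dy}{|x-y|\sqrt{1-q(y)}}
=\int_0^\pi\frac{d\theta}{\sqrt{q(v_\theta)}}\int_{t_-}^{t_+}
\frac{p(x+tv_\theta)\,dt}{\sqrt{(t_+-t)(t-t_-)}},
\]
where $v_\theta=(\cos\theta,\sin\theta)$ and $t_\pm=t_0\pm t_1$ are the roots of $q(x+tv_\theta)=1$. Here $t_0$ is linear and $t_1^2$ is quadratic in $x$. After the substitution $t=t_0+t_1\cos s$, the odd powers of $t_1$ integrate to zero, and the assertion follows.

Since $\cS_0$ is injective, it maps $\cP_n$ onto the polynomials of degree at most $n$. For even $j$, the kernel of $\cS_j$ is that of $\cS_0$ times a polynomial of total degree $j$ in $(x,y)$. For odd $j$, it is a polynomial of degree $j-1$. In both cases $\cS_j\cP_n$ consists of polynomials of degree at most $n+j$, so
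\begin{equation}
A_j\cP_n\subset\cP_{n+j}.
\label{eq:band}
\end{equation}

(ii) \emph{Rate of approximation.} Let $\Pi_n$ be the orthogonal projection of $\mathcal H$ onto $\cP_n^\perp$, and let $d_n=\|\Pi_n\phi\|$. By (\ref{eq:band}), $\Pi_nA_j=\Pi_nA_j\Pi_{n-j}$. For any $\Lambda>1$, equation (\ref{eq:fred}) therefore gives
\[
\Lambda^nd_n\le\Lambda^n\|\Pi_n\phi_0\|+\varepsilon_n\sup_{l<n}\Lambda^ld_l,\qquad
\varepsilon_n=\sum_{j\ge1}\frac{(|k|\Lambda)^j}{j!}\,\|\Pi_nA_j\| .
\]
The first term on the right is bounded in $n$. Indeed, $\cS_0^{-1}$ takes the Taylor polynomial of degree $n$ of $u^{\rm in}|_E$ into $\cP_n$, and the Taylor remainders decay faster than any exponential. By compactness, $\|\Pi_nA_j\|\to0$ for each $j$, so $\varepsilon_n\to0$ by dominated convergence. Once $\varepsilon_n\le\frac12$, induction on $n$ shows that $\Lambda^nd_n$ stays bounded. Thus $d_n=O(\Lambda^{-n})$ for every $\Lambda$.

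(iii) \emph{Convergence in the complex domain.} Let $\mathcal D\subset\C^2$ be any open ball containing $\bar E$, and let $p$ be a polynomial of degree at most $n$. Expansion in products of Legendre polynomials on a closed square inside $E$ gives
\[
\sup_{\mathcal D}|p|^2\le C^{n+1}\int_E(1-q)|p|^2\,dy .
\]
On the other hand, duality and Cauchy's estimates give
\[
\int_E(1-q)|p|^2\,dy\le C\Bigl\|\frac{p}{\sqrt{1-q}}\Bigr\|_{\mathcal H}\,\|(1-q)^{3/2}p\|_{H^1_0(E)}
\le C\Bigl\|\frac{p}{\sqrt{1-q}}\Bigr\|_{\mathcal H}\,\sup_{\mathcal D}|p| .
\]
Hence $\sup_{\mathcal D}|p|\le C^{n+1}\|p/\sqrt{1-q}\|_{\mathcal H}$, with $C$ depending only on $\mathcal D$ and $E$.

Now write $\phi=\sum_{n\ge0}(\Pi_{n-1}-\Pi_n)\phi$. The $n$th term is of the form $p_n/\sqrt{1-q}\in\cP_n$ and has norm at most $d_{n-1}$. By (ii), the series $\sum p_n$ converges uniformly on every $\mathcal D$. Its sum is the required entire function $f$. \qed

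\end{document}
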